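\documentclass[a4paper,11pt]{article}
\usepackage{cite}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}
\title{\bf Exact results in two dimensional anomalous hydrodynamics without conformal invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exact constitutive relation of a two dimensional chiral conformal fluid is extended to massive and interacting fluids with any gravitational anomaly, in global and in local equilibrium. It consists of an ideal part, a closed anomaly term fixed by the ultraviolet central charges, and a remainder governed by one scalar. The remainder vanishes for every isothermal flow. In general it is controlled by inequalities that hold to all orders in the gradients and the couplings. They give two-sided bounds on the partition function and an explicit error for each truncation of the derivative expansion. That expansion terminates only for a conformal theory.
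\end{abstract}

\section{Introduction}

Constitutive relations are usually known only through the first few terms of a derivative expansion. Two dimensional conformal fluids are an exception. Banerjee \cite{banerjee} obtained the exact stress tensor of a chiral fluid with diffeomorphism and trace anomalies on a static background, up to one constant. Related exact results cover nonchiral fluids \cite{cones,oz}, inhomogeneous initial states \cite{glm}, time dependent backgrounds \cite{bermond} and hydrodynamic actions \cite{nguyen,blake}. The static prediction has recently been tested in a spin chain \cite{braccia}.

All these exact results need conformal invariance. Once a mass scale is present, the anomalous constitutive relation is known through second order in derivatives \cite{valle,cones}, with a parity even coefficient that the anomalies leave undetermined. Linear transport has been obtained to all orders in derivatives, but at large central charge, to leading order in the coupling and without a gravitational anomaly \cite{davison}.

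In this paper we drop conformal invariance and expand in neither the gradients nor the couplings. We derive the exact constitutive relation (\ref{main}), which contains that of \cite{banerjee} as a special case. For an isothermal fluid with an arbitrary velocity profile it is completely explicit, see (\ref{iso}). For other profiles there is a remainder, for which we establish the bounds (\ref{upper}), (\ref{centre}), (\ref{bracket}) and (\ref{error}). To our knowledge these results are new.

The basic device is to let a spatial coordinate play the role of Euclidean time. It is an old one. Guerra, Rosen and Simon \cite{grs} used it to bound the vacuum energy of a scalar field with a position dependent coupling by its local approximation, and our upper bound adapts their idea. The formal expansion in section 5 is imaginary time adiabatic perturbation theory \cite{morita,degrandi}. The link between local equilibrium and an auxiliary stationary geometry is known from \cite{hayata}.

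Section 2 describes the theories and states our assumptions. The constitutive relation is derived in section 3. Section 4 bounds its departure from the ideal and anomalous terms, and section 5 compares it with the derivative expansion. Section 6 contains our conclusions.

\section{General notions on anomalies with broken conformal symmetry}

Consider a unitary conformal theory with a unique vacuum and central charges $c_R,c_L$, and put $c_\pm=c_R\pm c_L$. Add to its Euclidean action the term $\sum_i\lambda_i\int\sqrt g\,{\cal O}_i$, where the ${\cal O}_i$ are hermitian scalar primaries of dimension $0<\Delta_i<2$. The couplings need not be small. The covariant stress tensor obeys
\begin{equation}
\nabla_\mu T^{\mu\nu}=\frac{c_-}{96\pi}\bar\epsilon^{\nu\mu}\nabla_\mu R,\qquad
T^\mu_\mu=\frac{c_+}{48\pi}R+\Theta ,
\end{equation}
where $\Theta$ is the contribution of the perturbation. The fluid of \cite{banerjee} has $c_R=1$, $c_L=0$, $\lambda_i=0$.

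Write the metric as
\begin{equation}\label{metric}
ds^2=\beta^2(-dt^2+dy^2)=-\beta^2dU\,dV,\qquad U=t-y,\quad V=t+y,\quad \beta=e^\sigma .
\end{equation}
Let $u=\beta^{-1}\partial_t$ and $\tilde u=\beta^{-1}\partial_y$, with the orientation $\bar\epsilon^{\nu\mu}=\tilde u^\nu u^\mu-u^\nu\tilde u^\mu$. A Weyl transformation maps the theory to flat space with the position dependent couplings $\lambda_i\beta^{2-\Delta_i}$. We mark quantities in this flat frame by a hat. The standard anomalous transformation law is $T_{\mu\nu}=\hat T_{\mu\nu}+T^{\rm an}_{\mu\nu}$, with
\begin{gather}
T^{\rm an}_{UU}=\frac{c_R}{12\pi}\left[\partial_U^2\sigma-(\partial_U\sigma)^2\right],\qquad
T^{\rm an}_{VV}=\frac{c_L}{12\pi}\left[\partial_V^2\sigma-(\partial_V\sigma)^2\right],\nonumber\\
T^{\rm an}_{UV}=-\frac{c_+}{24\pi}\partial_U\partial_V\sigma .
\end{gather}
Using $\Gamma^U_{UU}=2\partial_U\sigma$ and the null vectors $l=u+\tilde u$, $\bar l=u-\tilde u$, this becomes
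\begin{equation}\label{Tan}
T^{\rm an}_{\mu\nu}=\frac{1}{48\pi\beta}\left(c_R\,l_\mu l_\nu\,\bar l^\alpha\bar l^\gamma+c_L\,\bar l_\mu\bar l_\nu\,l^\alpha l^\gamma\right)\nabla_\alpha\nabla_\gamma\beta+\frac{c_+}{96\pi}R\,g_{\mu\nu}.
\end{equation}

Now take a static background, $\beta=\beta(y)$, and its Gibbs state at zero chemical potentials. Normalise $t$ so that the Euclidean time $\tau$ has period one. The Tolman temperature is then $T=1/\beta$. A dot will denote $d/dy$ and a prime $d/d\sigma$. The proper length, the acceleration and the curvature are
\begin{equation}
d\ell=\beta\,dy,\qquad a=\dot\sigma/\beta,\qquad R=-2\ddot\sigma/\beta^2 .
\end{equation}
The profile is smooth and is taken to be constant outside an interval $[y_-,y_+]$, which may be arbitrarily long.

In the flat frame the Euclidean theory lives on a cylinder of unit circumference. If we slice it at fixed $y$, the evolution is generated by
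\begin{equation}\label{h}
h(\beta)=2\pi\Big(L_0+\bar L_0-\frac{c_+}{24}\Big)+\sum_i\lambda_i\beta^{2-\Delta_i}\int_0^1d\tau\,{\cal O}_i+\text{counterterms}.
\end{equation}
The counterterms contain no derivatives of $\beta$. Indeed, each contains at least one coupling, of positive mass dimension. Two derivatives, or one derivative contracted with a vector operator, would raise its dimension above two. So $h$ depends on $y$ only through the value of $\beta(y)$, and it is the operator that describes the uniform fluid at that temperature.

We make two assumptions, both customary for such theories.
\begin{itemize}
\item[(i)] The family $h(\beta)$ is a limit of finite hermitian matrices, smooth in $\beta$, and renormalised quantities are the limits of their regularised values. Our estimates are proved for matrices, with constants independent of their size, and so survive the limit.
\item[(ii)] There is no thermal phase transition. The lowest eigenvalue of $h(\beta)$ is simple and isolated for all $\beta$, and its eigenvector $\psi(\beta)$ becomes the conformal vacuum as $\beta\to0$.
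\end{itemize}
The spin $L_0-\bar L_0$ is discrete and commutes with $h$. By (ii) and continuity $\psi$ has spin zero, and we stay in that sector. There the antiunitary CPT symmetry allows us to take all the $h(\beta)$ real and symmetric. We choose $\psi$ real and of unit norm, so that $\langle\psi,\psi'\rangle=0$.

The lowest eigenvalue of $h$ is $-\beta^2p(T)$, where $p$ is the pressure of the uniform fluid. Its energy density is $\epsilon=T\,dp/dT-p$. Define
\begin{equation}
K=h+\beta^2p\ \geq 0,\qquad K\psi=0 .
\end{equation}
The nonzero eigenvalues of $K$ are $m=m_1\le m_2\le\dots$, and $M_n=m_nT$ are the thermal screening masses. We write $P_\perp$ for the projector orthogonal to $\psi$, and $G=K^{-1}P_\perp$.

The two halves of the cylinder prepare the vectors $\Psi$ and $\chi$, which solve
\begin{equation}\label{evol}
\dot\Psi=-K\Psi,\quad \Psi(y_-)=\psi(y_-);\qquad \dot\chi=K\chi,\quad\chi(y_+)=\psi(y_+).
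\end{equation}
Their overlap is independent of $y$, and we denote it by $\langle\chi,\Psi\rangle=e^{-\cal D}$. An operator $B$ inserted at $y$ has the expectation value $\langle B\rangle=\langle\chi,B\Psi\rangle/\langle\chi,\Psi\rangle$. The Weyl transformation contributes the Liouville action $\frac{c_+}{48\pi}\int\dot\sigma^2dy$ to $\ln Z$. Therefore
\begin{equation}\label{Z}
\ln Z=\int d\ell\,\beta\Big[p(T)+\frac{c_+}{48\pi}a^2\Big]-{\cal D}.
\end{equation}
The integral runs over any long interval containing $[y_-,y_+]$, and end terms independent of the interior profile are omitted.

\section{Exact constitutive relation}

All three components of $\hat T_{\mu\nu}$ can be read off from $h$. The component $\hat T_{yy}$ is minus the generator of the evolution. The trace $\hat T_{yy}-\hat T_{tt}$ is the response to a change of $\sigma$, which is $-h'$. The energy flux $-\hat T_{ty}$ is $-2\pi(L_0-\bar L_0-c_-/24)$, and the spin vanishes throughout the evolution. Since $(\beta^2p)'=\beta^2(p-\epsilon)$, we find
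\begin{equation}\label{hatT}
\hat T_{yy}=\beta^2(p+\Pi),\qquad \hat T_{tt}=\beta^2(\epsilon+\Pi_E),\qquad -\hat T_{ty}=\frac{\pi c_-}{12},
\end{equation}
where
\begin{equation}\label{Pi}
\Pi=-T^2\langle K\rangle,\qquad \Pi_E=T^2\langle K'-K\rangle .
\end{equation}
Equation (\ref{evol}) gives $d\langle K\rangle/dy=\dot\sigma\langle K'\rangle$. Hence $\Pi_E=T\,d\Pi/dT-\Pi$, with the derivative taken along the profile wherever $T$ varies. This is the relation that connects $\epsilon$ with $p$, so the remainder is governed by the single scalar $\Pi$. Adding the anomalous term we obtain
\begin{equation}\label{main}
T_{\mu\nu}=(\epsilon+\Pi_E)\,u_\mu u_\nu+(p+\Pi)\,\tilde u_\mu\tilde u_\nu+\frac{\pi c_-}{12}T^2\,(u_\mu\tilde u_\nu+\tilde u_\mu u_\nu)+T^{\rm an}_{\mu\nu}.
\end{equation}
This is the exact constitutive relation. On the static background the energy density, pressure and heat flux in the comoving frame are
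\begin{align}
{\cal E}&=\epsilon(T)-\frac{c_+}{48\pi}(R+a^2)+\Pi_E,\nonumber\\
{\cal P}&=p(T)-\frac{c_+}{48\pi}a^2+\Pi,\label{static}\\
{\cal Q}&=\frac{\pi c_-}{12}T^2-\frac{c_-}{96\pi}(R+2a^2).\nonumber
\end{align}
The heat flux has no remainder, and it agrees with the expression of \cite{valle,cones}. For $\lambda_i=0$ we have $\Psi=\chi=\psi$, so $\Pi=\Pi_E=0$ and $\epsilon=p=\pi c_+T^2/12$. With $c_R=1$, $c_L=0$, equation (\ref{static}) is then the relation of \cite{banerjee} for $\bar C=\pi/12$, up to the orientation of $\tilde u$.

The relation (\ref{main}) is not tied to static situations. Take a spacelike Cauchy curve $\Sigma$, with normal $n^\mu$, in any spacetime. Prescribe on it any smooth velocity $u^\mu$ and any smooth temperature $T>0$ that is constant near the ends. The local equilibrium state is
\begin{equation}\label{rho}
\rho\propto\exp\Big(-\int_\Sigma d\ell\,\beta^\mu T_{\mu\nu}n^\nu\Big),\qquad\beta^\mu=u^\mu/T .
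\end{equation}
For the rest of this section we suppose that all $\Delta_i<3/2$.

Each of the null coordinates $x^\mp$ labels the points of $\Sigma$. Thus $\beta^-$ extends uniquely to a function of $x^-$, and $\beta^+$ to a function of $x^+$. Setting $dU=dx^-/\beta^-$ and $dV=dx^+/\beta^+$ brings the metric to the form (\ref{metric}), with $\beta^\mu\partial_\mu=\partial_t$. Now $\beta$ depends on $t$ as well as $y$, and $\Sigma$ is a graph $t=t_\Sigma(y)$.

Compare this problem with the static one whose profile is $\beta_\Sigma(y)=\beta(t_\Sigma(y),y)$. In the flat frame both have the same curve $\Sigma$ and the same couplings on it. The operator $\hat T_{\mu\nu}$ on $\Sigma$ is built from the operators of the conformal theory and these couplings, and it cannot contain their derivatives. To see this, note that a term of first order in $\lambda_i$ involves the family of ${\cal O}_i$, so with one derivative it has dimension at least three. A term of higher order with one derivative has dimension at least $5-2\max\Delta_i>2$.

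Hence $\hat T_{\mu\nu}$ is the same operator on $\Sigma$ in the two problems. Up to a number, the integral in (\ref{rho}) is the flux of $\hat T_{t\nu}$ through $\Sigma$, which is the conserved Hamiltonian of the static problem. So $\rho$ is the Gibbs state of that problem, and (\ref{hatT}) applies. We conclude that \emph{the relation (\ref{main}) holds on $\Sigma$ in every state (\ref{rho})}. The term (\ref{Tan}) is evaluated with the extended $\beta$. The remainder is that of the static profile $\beta_\Sigma$, and depends only on $T$ as a function of $y=\int_\Sigma T\,\tilde u_\mu dx^\mu$.

In particular the remainder vanishes whenever $T$ is constant on $\Sigma$. For example, take a line of constant time in Minkowski space and $u^\mu=(\cosh\theta(x),\sinh\theta(x))$. Then $\beta^\mp=e^{\mp\theta}/T$, and we get
\begin{align}
T^{\mu\nu}&=(\epsilon+p)u^\mu u^\nu+p\,g^{\mu\nu}+\frac{\pi c_-}{12}T^2(u^\mu\tilde u^\nu+\tilde u^\mu u^\nu)+T_{\rm an}^{\mu\nu},\nonumber\\
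T^{00}_{\rm an}&=T^{11}_{\rm an}=\frac{c_+(\partial_x\theta)^2-2c_-\partial_x^2\theta}{48\pi},\qquad
T^{01}_{\rm an}=\frac{c_-(\partial_x\theta)^2-2c_+\partial_x^2\theta}{48\pi}.\label{iso}
\end{align}
There are no higher derivative terms, however rapidly $\theta$ varies and however strong the interaction is. The perturbation enters only through the equation of state.

\section{Bounds on the departure from the ideal anomalous fluid}

We return to static backgrounds and to all $\Delta_i<2$. The size of the remainder is set by the rate at which $\psi$ changes. Define $v\ge0$ and a function $\kappa(T)$ by
\begin{equation}\label{kappa}
v^2=\langle\dot\psi,G\dot\psi\rangle=\frac{c_+-\kappa(T)}{48\pi}\,\dot\sigma^2,\qquad
c_+-\kappa=48\pi\sum_n\frac{w_n}{m_n},
\end{equation}
where $w_n=\langle n,\psi'\rangle^2$ and $n$ runs over the excited eigenvectors of $K$.

Differentiating $K\psi=0$ gives $K'\psi=-K\psi'$. Therefore $\sum_nw_nm_n^2e^{-m_ny}$ is the connected correlator of $\hat\Theta$ in the uniform fluid, integrated around the thermal circle. Its second moment in $y$ yields
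\begin{equation}\label{sumrule}
c_+-\kappa(T)=12\pi\int_{-\infty}^{\infty}dx\int_0^{1/T}d\tau\;x^2\,\langle\Theta(\tau,x)\Theta(0,0)\rangle_{T,\,\rm conn}.
\end{equation}
This is the thermal form of Cardy's sum rule \cite{cardy}. At short distance the perturbation of largest dimension $\Delta$ contributes a nonzero multiple of $\int d\tau(\tau^2+x^2)^{-\Delta}$ to the integrated correlator. This has the nonanalytic part $|x|^{1-2\Delta}$, or $\ln|x|$ when $\Delta=1/2$. Two things follow. The integral (\ref{sumrule}) converges, because $\Delta<2$. Also the correlator does not vanish identically, so in a nonconformal theory $\psi'\ne0$ and $\kappa(T)<c_+$ at every temperature.

The sign of $\cal D$ is now immediate. Since $d\|\Psi\|^2/dy=-2\langle\Psi,K\Psi\rangle\le0$, we have $e^{-\cal D}\le\|\Psi(y_+)\|\le1$. Equality needs $K\Psi=0$ everywhere. Then $\Psi$ is constant and equal to $\psi$, which forces $\dot\psi=0$. Thus, for every profile,
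\begin{equation}\label{upper}
\ln Z\le\int d\ell\,\beta\Big[p(T)+\frac{c_+}{48\pi}a^2\Big],
\end{equation}
with equality only if the theory is conformal or the temperature is uniform. No restriction on the gradients has been made.

There is also a pointwise inequality. If $\beta(-y)=\beta(y)$, then $\chi(0)=\Psi(0)$, so $\langle K\rangle\ge0$ at $y=0$. The acceleration vanishes there, and (\ref{static}) gives
\begin{equation}\label{centre}
{\cal P}\le p(T)\qquad\text{at a centre of reflection symmetry.}
\end{equation}
The argument extends to the static patch of de Sitter space with Hubble rate $H$. There $\beta=(2\pi/H)\,{\rm sech}\,2\pi y$, and the couplings vanish exponentially at both ends of the cylinder. In the Euclidean vacuum $T_{\mu\nu}={\cal P}g_{\mu\nu}$, so $\langle T^\mu_\mu\rangle_{\rm dS}\le2\,p(H/2\pi)$.

To bound $\ln Z$ from below we introduce the dimensionless measure of the gradients
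\begin{equation}\label{delta}
\delta^2=\sup_y\frac{v^2}{m}=\sup_y\frac{(c_+-\kappa)\,a^2}{48\pi\,TM_1},
\end{equation}
and suppose that $\delta<1/2$. Nothing is required of the higher derivatives of the profile.

Write $\Psi=\alpha(\psi+\phi)$ with $\phi\perp\psi$, and put $z=\langle\dot\psi,\phi\rangle$. The components of (\ref{evol}) along $\psi$ and orthogonal to it are
\begin{equation}\label{riccati}
\dot\alpha=z\alpha,\qquad P_\perp\dot\phi+K\phi+\dot\psi+\langle\dot\psi,\phi\rangle\phi=0 .
\end{equation}
Here $\alpha=1$ and $\phi=0$ at $y_-$, while $\alpha(y_+)=e^{-\cal D}$. Let $r=\|\phi\|$ and $X^2=\langle\phi,K\phi\rangle$. The Schwarz inequality gives $|z|\le vX$, and the gap gives $X\ge\sqrt m\,r$. From (\ref{riccati}),
\begin{equation}\label{r}
\frac12\frac{d}{dy}r^2=-X^2-(1+r^2)z\le-X\sqrt m\,\big[r-\delta(1+r^2)\big],
\end{equation}
where the last step also uses $v\le\delta\sqrt m$. The bracket is positive just above its smaller root $r_*$, which is given by
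\begin{equation}
r_*=\delta\,\Gamma,\qquad\Gamma=1+r_*^2=\frac{2}{1+\sqrt{1-4\delta^2}}<2 .
\end{equation}
Since $r$ starts from zero, it never exceeds $r_*$. In particular $z$ stays bounded, so $\alpha$ never vanishes and the decomposition is valid throughout.

Using (\ref{riccati}), the equality in (\ref{r}) and $1+r^2\le\Gamma$, we find
\begin{equation}
\frac{d}{dy}\Big(\ln\alpha-\frac{r^2}{2\Gamma}\Big)=\frac{X^2}{\Gamma}+\Big(1+\frac{1+r^2}{\Gamma}\Big)z\ \ge\ \frac{X^2}{\Gamma}-2vX\ \ge\ -\Gamma v^2 .
\end{equation}
Integration from $y_-$ to $y_+$ gives ${\cal D}\le\Gamma\int v^2dy$. Together with (\ref{upper}) this yields
\begin{equation}\label{bracket}
0\ \le\ \int d\ell\,\beta\Big[p(T)+\frac{c_+}{48\pi}a^2\Big]-\ln Z\ \le\ \frac{2}{1+\sqrt{1-4\delta^2}}\int d\ell\,\beta\,\frac{c_+-\kappa(T)}{48\pi}\,a^2 .
\end{equation}
The exact partition function is therefore confined between two local expressions with two derivatives. They involve only $c_+$ and the properties $p$, $\kappa$, $M_1$ of the uniform fluid. The proof uses no positive path integral measure, which matters because chiral theories generally lack one.

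\section{Correspondence with the derivative expansion}

Solving (\ref{riccati}) by iteration generates the derivative expansion,
\begin{equation}\label{recursion}
\phi_1=-G\dot\psi,\qquad
\phi_n=-G\Big(\dot\phi_{n-1}+\sum_{i+j=n-1}\langle\dot\psi,\phi_i\rangle\phi_j\Big),\qquad i,j\ge1 .
\end{equation}
Similarly $\chi\propto\psi+\xi$ with $\xi\perp\psi$. The vector $\xi$ obeys (\ref{riccati}) with $y$ reversed, so $\|\xi\|\le r_*$ and $\xi_n=(-1)^n\phi_n$. Let $\phi_{(n)}$ and $\xi_{(n)}$ be the sums of the first $n$ terms. The exact remainder and its $n$th approximation are
\begin{equation}\label{approx}
-\beta^2\Pi=\langle K\rangle=\frac{\langle\xi,K\phi\rangle}{1+\langle\xi,\phi\rangle},\qquad
K_{(n)}=\frac{\langle\xi_{(n)},K\phi_{(n)}\rangle}{1+\langle\xi_{(n)},\phi_{(n)}\rangle}.
\end{equation}
To lowest order $\langle K\rangle=-v^2$, which gives ${\cal P}=p-\kappa a^2/48\pi$. So $\kappa$ is the coefficient left free in the second order theory \cite{cones}, and the right side of (\ref{bracket}) is $\Gamma$ times the second order value of $\cal D$.

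We now bound the error of (\ref{approx}) at each point, still for $\delta<1/2$. Let $\varrho$ be the left side of the second equation in (\ref{riccati}), evaluated on $\phi_{(n)}$. Put $z_0=\langle\dot\psi,\phi_{(n)}\rangle$. Suppose that everywhere
\begin{equation}\label{slow}
\|G\dot KG\|+2|z_0|/m\le1 ,
\end{equation}
and that the same holds with $\xi_{(n)}$ in place of $\phi_{(n)}$.

The difference $\eta=\phi-\phi_{(n)}$ vanishes at $y_-$ and satisfies
\begin{equation}
P_\perp\dot\eta=-K\eta-\varrho-\langle\dot\psi,\eta\rangle\phi-z_0\eta .
\end{equation}
Write $\|\eta\|_K^2=\langle\eta,K\eta\rangle$, $N=\|\eta\|_K$ and $Y=\|K\eta\|\ge\sqrt m\,N$. Because $\eta=GK\eta$, we have $\langle\eta,\dot K\eta\rangle\le\|G\dot KG\|Y^2$. It follows that
\begin{align}
\frac{d}{dy}N^2&\le\big(\|G\dot KG\|-2\big)Y^2+2Y\big(\|\varrho\|+v\,r_*N\big)+2|z_0|N^2\nonumber\\
&\le-Y\Big[\sqrt m\,(1-2\delta r_*)N-2\|\varrho\|\Big],
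\end{align}
where (\ref{slow}) was used in the second line. Now $1-2\delta r_*=\sqrt{1-4\delta^2}$, so $N$ can never exceed
\begin{equation}
N_*=\frac{2}{\sqrt{1-4\delta^2}}\;\sup\frac{\|\varrho\|}{\sqrt m}.
\end{equation}
We let the supremum include the corresponding residual of $\xi_{(n)}$. Then $\|\xi-\xi_{(n)}\|_K\le N_*$ as well.

Equation (\ref{approx}) implies the identity
\begin{equation}
\big(\langle K\rangle-K_{(n)}\big)\big(1+\langle\xi,\phi\rangle\big)=\langle\xi,(K-K_{(n)})\phi\rangle-\langle\xi_{(n)},(K-K_{(n)})\phi_{(n)}\rangle .
\end{equation}
On vectors orthogonal to $\psi$, the form $K-K_{(n)}$ is bounded by $1+|K_{(n)}|/m$ in the norm $\|\cdot\|_K$. Also $1+\langle\xi,\phi\rangle\ge1-r_*^2$. We arrive at
\begin{equation}\label{error}
\big|\Pi+T^2K_{(n)}\big|\le T^2\,\frac{1+|K_{(n)}|/m}{1-r_*^2}\;N_*\Big(\|\phi_{(n)}\|_K+\|\xi_{(n)}\|_K+N_*\Big).
\end{equation}
The right side involves only the truncated expansion. If a fixed profile is stretched by a factor $L$, then $\varrho=O(L^{-n-1})$ and the error is $O(L^{-n-2})$. Thus the nonlinear derivative expansion is asymptotic to the exact pressure at every order.

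This last estimate, unlike (\ref{bracket}), requires the norms in (\ref{slow}) and $N_*$ to stay finite when the cutoff is removed. We have not proved this for every theory in our class. For the fermions considered below there is no difficulty.

It remains to ask whether the expansion can stop. Let $\sigma$ differ from a constant by a small $\varphi(y)$, with Fourier transform $\tilde\varphi(k)$. To first order, (\ref{riccati}) and its reverse give
\begin{equation}
\tilde\phi=-\frac{ik\tilde\varphi}{K+ik}\,\psi',\qquad\tilde\xi=\frac{ik\tilde\varphi}{K-ik}\,\psi' .
\end{equation}
At this order $\langle K\rangle=0$, $\langle K'\rangle=-\langle\psi',K(\phi+\xi)\rangle$ and $R=-2T^2\ddot\varphi$. In terms of the proper wave number $q=kT$, equation (\ref{static}) becomes
\begin{equation}\label{linear}
{\cal E}=\epsilon(T)-\frac{\kappa(T,q^2)}{48\pi}\,R,\qquad
\kappa(T,q^2)=c_+-\sum_n\frac{b_nM_n^2}{M_n^2+q^2},
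\end{equation}
where $b_n=48\pi w_n/m_n\ge0$. Expanding in $q$,
\begin{equation}
\kappa(T,q^2)=\kappa(T)+\sum_{j\ge1}(-1)^{j-1}q^{2j}\sum_nb_nM_n^{-2j}.
\end{equation}
We showed in section 4 that some $b_n$ is positive in any nonconformal theory. Then every higher coefficient is nonzero and their signs alternate. The radius of convergence is the lightest screening mass with $b_n>0$. Hence \emph{the derivative expansion of the static constitutive relation terminates if and only if the theory is conformal}. A remainder such as that in (\ref{main}) cannot be avoided.

The same calculation shows that the coefficients in (\ref{bracket}) cannot be improved. To second order in $\varphi$,
\begin{equation}
{\cal D}=-\int dy\,\langle\dot\psi,\phi\rangle=\int\frac{dk}{2\pi}\,k^2|\tilde\varphi|^2\,\frac{c_+-\kappa(T,q^2)}{48\pi}.
\end{equation}
As $q\to\infty$ we have $\kappa(T,q^2)\to c_+$. So $c_+$ in (\ref{upper}) cannot be replaced by anything smaller, at any temperature. As $q\to0$ the second inequality in (\ref{bracket}) is saturated.

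As an example, take $N_R$ right moving and $N_L$ left moving Majorana fermions, so that $c_\pm=(N_R\pm N_L)/2$. Give one pair a mass $m_f$, and put $s=m_f/T$. Then $h$ is a sum of two level systems, one for each $k_j=(2j+1)\pi$ with $j\ge0$. Each has the gap $2(k_j^2+s^2)^{1/2}$, and its ground state is rotated by the angle $\frac12\arctan(s/k_j)$. Equation (\ref{kappa}) gives
\begin{equation}
\kappa(T)=c_+-6\pi\sum_{j\ge0}\frac{s^2k_j^2}{(k_j^2+s^2)^{5/2}}.
\end{equation}
At high temperature $\kappa\to c_+$. At low temperature the sum becomes $\int_0^\infty dk/2\pi$ and $\kappa\to c_+-1$. This is the total central charge of the fermions that stay massless, as (\ref{sumrule}) requires. The estimate (\ref{error}) can be applied to each two level system separately. Its right side falls off at least as $k_j^{-3}$, so the errors can be summed.

\section{Conclusion}

We have obtained the exact equilibrium constitutive relation of a two dimensional fluid with a gravitational anomaly, without assuming chirality, conformal invariance or weak coupling. The anomalous terms keep the form they have at the ultraviolet fixed point. The breaking of conformal symmetry changes the equation of state and adds one scalar remainder. When all $\Delta_i<3/2$ the relation also holds in local equilibrium on any spacetime, and for isothermal flows it is given in closed form.

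Unitarity fixes the sign of the remainder in the partition function for every profile. For $\delta<1/2$, its size is at most a known multiple, less than two, of its second order value. Subject to (\ref{slow}), each truncation of the derivative expansion of the pressure carries an explicit pointwise error.

The results rest on the two assumptions of section 2. They concern global and local equilibrium states, and do not describe the dissipative corrections that build up when a local equilibrium state evolves. Marginally relevant couplings were excluded, since they allow counterterms with derivatives of $\beta$. A real chemical potential makes $h$ nonhermitian, so bounds for charged fluids would need a different argument.

\end{document}
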